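# Algebraic coherence of lattice-ordered groups: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappelletti proved that abelian lattice-ordered groups form an algebraically coherent category which is not action accessible. We prove that every proper variety of lattice-ordered groups is algebraically coherent, and that the variety of all lattice-ordered groups is not. For the latter we determine exactly which change-of-base functors are coherent. We also construct an action representable semi-abelian variety which is not algebraically coherent. Hence neither of algebraic coherence and action accessibility implies the other.

## 1. Introduction

A *point* over an object $B$ of a finitely complete category $\mathcal C$ is a split epimorphism onto $B$ with a chosen section. Points over $B$ form a category $\mathrm{Pt}_B(\mathcal C)$. Pullback along $f\colon E\to B$ gives a functor $f^*\colon \mathrm{Pt}_B(\mathcal C)\to \mathrm{Pt}_E(\mathcal C)$, which preserves finite limits. It is *coherent* if it also preserves jointly extremally epimorphic pairs. Following Cigoli, Gray and Van der Linden [5], $\mathcal C$ is *algebraically coherent* if every $f^*$ is coherent. When $E$ is a zero object, $f^*$ is the *kernel functor*.

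In a semi-abelian category, consider the split extensions with a fixed kernel $X$, with morphisms inducing the identity on $X$. One of them is *faithful* if each such extension has at most one morphism to it. The category is *action accessible* [3] if every split extension maps to a faithful one. It is *action representable* [1] if for every $X$ there is a terminal one. This implies action accessibility.

### Previous results

Write $\ell\mathrm{Grp}$ for the variety of lattice-ordered groups ($\ell$-groups), and $\ell\mathrm{Ab}$ for the subvariety of abelian ones. Cappelletti [4] proved that $\ell\mathrm{Grp}$ is strongly protomodular, is fibre-wise algebraically cartesian closed, and satisfies normality of Higgins commutators. In a semi-abelian variety, all three properties follow from algebraic coherence [5]. He proved algebraic coherence itself for $\ell\mathrm{Ab}$, which is the smallest nontrivial variety of $\ell$-groups [14]. To my knowledge the question has remained open for every other nontrivial variety, including $\ell\mathrm{Grp}$. There are uncountably many such varieties [7].

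Cappelletti also showed that $\ell\mathrm{Ab}$ is not action accessible, a partial solution of [5, Open Problem 6.28]. Equationally linear Heyting semilattices have since given another algebraically coherent variety that is not action accessible [8]. I know of no earlier example in the opposite direction. For varieties of non-associative algebras over an infinite field the two conditions are equivalent; see [2, §8].

### New results

A *value* of an element $g\ne e$ of an $\ell$-group is a convex $\ell$-subgroup $V$ that is maximal subject to $g\notin V$. Its *cover* $V^*$ is the least convex $\ell$-subgroup properly containing it. An $\ell$-group is *normal-valued* if every value is normal in its cover. The normal-valued $\ell$-groups form a variety [15], and Holland [11] proved that it contains every proper variety of $\ell$-groups.

A *prevariety* is a class closed under isomorphisms, subalgebras and products, regarded as a full subcategory. Varieties and quasivarieties are examples.

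**Theorem A.** *A prevariety of $\ell$-groups is algebraically coherent if and only if all its members are normal-valued. A variety of $\ell$-groups is algebraically coherent if and only if it is different from $\ell\mathrm{Grp}$.*

The failure in $\ell\mathrm{Grp}$ can be located exactly. Call a value $V$ *discrete* if it is normal in $V^*$ and $V^*/V\cong\mathbb Z$. In that case let $\nu_V\colon V^*\to\mathbb Z$ be the surjective $\ell$-homomorphism with kernel $V$.

**Theorem B.** *For a morphism $f\colon E\to B$ of $\ell$-groups, the functor $f^*\colon \mathrm{Pt}_B(\ell\mathrm{Grp})\to \mathrm{Pt}_E(\ell\mathrm{Grp})$ is coherent if and only if*
$$\nu_V\big(f(E)\cap V^*\big)=\mathbb Z\quad\text{for every discrete value }V\text{ in }B.$$
*In particular, the kernel functor over $B$ is coherent if and only if $B$ has no discrete value.*

For example, the kernel functor is coherent over $\mathbb Q$ and over every real vector lattice, but not over $\mathbb Z$.

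**Theorem C.** *There is a semi-abelian variety, generated by an algebra with $16$ elements, which is action representable and has normalisers, but is not algebraically coherent.*

The method of studying $\ell$-groups through their actions on chains is due to Holland [10]. Lemma 7 adapts the classical compactness proof of the lattice version of the Stone–Weierstrass theorem.

## 2. Preliminaries

We write $G^+$ for the positive cone of an $\ell$-group $G$, and $\langle S\rangle$ for the $\ell$-subgroup generated by $S$. The facts in this section are standard; see [6].

The lattice of an $\ell$-group is distributive, and
$$x\vee y=x(x\wedge y)^{-1}y,\qquad g=(g\wedge e)(g\vee e),\qquad (g\vee e)\wedge(g^{-1}\vee e)=e. \tag{1}$$
A subgroup closed under $g\mapsto g^+:=g\vee e$ is an $\ell$-subgroup.

The order automorphisms of a chain $\Omega$, written on the right and ordered pointwise, form an $\ell$-group $\mathrm{Aut}(\Omega)$. An *action* of $G$ on $\Omega$ is an $\ell$-homomorphism $G\to\mathrm{Aut}(\Omega)$. Both $\omega(g\vee h)$ and $\omega(g\wedge h)$ belong to $\{\omega g,\omega h\}$, so **the setwise stabiliser of any subset of $\Omega$ is an $\ell$-subgroup.**

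A convex $\ell$-subgroup $P$ of $G$ is *prime* if $x\wedge y=e$ implies $x\in P$ or $y\in P$. We allow $P=G$. We use the following facts.

* The stabiliser of a point in an action is prime.
* If $P$ is prime, its right cosets form a chain on which $G$ acts, with $Px\le Py$ if and only if $(xy^{-1})^+\in P$. In particular, $G^+\setminus P$ is closed under $\wedge$.
* The convex $\ell$-subgroups containing a given prime are prime and form a chain.
* Values are prime. A convex $\ell$-subgroup not containing $g$ lies in a value $V$ of $g$, and $g\in V^*$.
* If a value $V$ is normal in $V^*$, it is the kernel of an $\ell$-homomorphism $V^*\to\mathbb R$.

## 3. A criterion for coherence

Let $K$ and $D$ be $\ell$-subgroups of an $\ell$-group. Call $K$ *$D$-invariant* if $D$ normalises $K$ in the group-theoretic sense and
$$k\wedge d\in K\qquad\text{for all }k\in K^+,\ d\in D^+.$$
For a point $p\colon A\to B$, we identify $B$ with its image under the section and write $X=\ker p$. The subobjects of the point are the $\ell$-subgroups of $A$ containing $B$. The next lemma simplifies their description in [4, §7].

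**Lemma 1.** *The maps $A'\mapsto A'\cap X$ and $K\mapsto KB$ are inverse bijections between the subobjects of the point and the $B$-invariant $\ell$-subgroups of $X$.*

*Proof.* Let $B\le A'\le A$. Then $A'=(A'\cap X)B$. The $\ell$-subgroup $A'\cap X$ is normalised by $B$, and it is $B$-invariant because $p(k\wedge b)=e$ for $k\in X^+$ and $b\in B^+$.

Conversely, let $K\le X$ be $B$-invariant. Then $KB$ is a subgroup and $KB\cap X=K$. For $k\in K$, $c\in B$ and $g=k\vee c$, we have
$$g\wedge e=\big((k^{-1})^+\wedge(c^{-1})^+\big)^{-1}\in K,\qquad g\vee e=k^+(k^+\wedge c^+)^{-1}c^+\in KB.$$
So $g\in KB$ by (1). Hence $(kb)^+=(k\vee b^{-1})b\in KB$ for all $b\in B$, and $KB$ is an $\ell$-subgroup. ∎

**Lemma 2.** *If an $\ell$-subgroup $D$ normalises an $\ell$-subgroup $L$, then the least $D$-invariant $\ell$-subgroup containing $L$ is*
$$L^D=\big\langle L\cup\{l\wedge d: l\in L^+,\ d\in D^+\}\big\rangle .$$

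*Proof.* Only invariance needs proof. The generating set is stable under conjugation by $D$. It lies in the convex hull of $L$, which is an $\ell$-subgroup. So each positive $m\in L^D$ satisfies $m\le l$ for some $l\in L^+$. Then $m\wedge d=m\wedge(l\wedge d)\in L^D$ for all $d\in D^+$. ∎

**Lemma 3.** *Let $f\colon E\to B$ be a morphism in a prevariety $\mathcal C$ of $\ell$-groups. Then $f^*\colon\mathrm{Pt}_B(\mathcal C)\to\mathrm{Pt}_E(\mathcal C)$ is coherent if and only if, for every point over $B$ in $\mathcal C$ and all $B$-invariant $\ell$-subgroups $K,H$ of its kernel, $L=\langle K,H\rangle$ satisfies $L^{f(E)}=L^B$.*

*Proof.* Finite limits and subobjects in $\mathcal C$ are computed as in $\ell\mathrm{Grp}$. The pullback of a point $A$ is $\{(a,c)\in A\times E:p(a)=f(c)\}$. It has section $c\mapsto(f(c),c)$ and kernel $X\times\{e\}$. By Lemma 1, its subobjects correspond to the $f(E)$-invariant $\ell$-subgroups of $X$.

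Take two morphisms of points into $A$, with images $KB$ and $HB$. They are jointly extremally epimorphic exactly when no proper subobject contains both images, that is, when $L^B=X$. Pullback preserves images, so their pullbacks are jointly extremally epimorphic exactly when $L^{f(E)}=X$. This proves sufficiency. For necessity, apply the same observation to the inclusions of $KB$ and $HB$ in $L^BB$. ∎

## 4. Proof of Theorem A

### The normal-valued case

**Lemma 4.** *In a normal-valued $\ell$-group, $xy\le x^3\vee y^3$ for all $x,y\ge e$.*

*Proof.* Put $w=xy(x^3\vee y^3)^{-1}$ and suppose that $w^+\ne e$. Let $P$ be a value of $w^+$. Then $x\vee y\notin P$, since otherwise $P$ would contain $x$, $y$ and hence $w^+$. So $P$ lies in a value $V$ of $x\vee y$, and $x,y\in V^*$.

Let $\varphi\colon V^*\to\mathbb R$ be an $\ell$-homomorphism with kernel $V$. Then $r=\max(\varphi(x),\varphi(y))>0$ and $\varphi(w)\le 2r-3r<0$. Thus $(w^{-1})^+\notin V$. Now neither $w^+$ nor $(w^{-1})^+$ lies in $P$, although their meet is $e$. This contradicts the primeness of $P$. ∎

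Consider a point over $B$ whose kernel $X$ is normal-valued. Let $K,H\le X$ be $B$-invariant and put $L=\langle K,H\rangle$. The set
$$U=\{k\vee h:k\in K^+,\ h\in H^+\}$$
is closed under joins, and Lemma 4 gives
$$(k\vee h)^2=k^2\vee kh\vee hk\vee h^2\le k^3\vee h^3\in U .$$
Therefore $\{g: u^{-1}\le g\le u\text{ for some }u\in U\}$ is an $\ell$-subgroup. It contains $K$ and $H$, and hence $L$. So each $l\in L^+$ is bounded above by some $k\vee h\in U$. For $b\in B^+$, distributivity now gives
$$l\wedge b=l\wedge\big((k\wedge b)\vee(h\wedge b)\big)\in L .$$
Thus $L^B=L$. By Lemma 3, every prevariety of normal-valued $\ell$-groups is algebraically coherent. By Holland's theorem this includes every proper variety.

### The converse

Let $t\in\mathrm{Aut}(\mathbb R)$ be the translation $x\mapsto x+1$.

**Lemma 5.** *There are $\sigma,\tau\in\mathrm{Aut}(\mathbb R)^+$ commuting with $t$, and $\xi\in\mathbb R$, with the following properties, where $\Gamma$ is the group generated by $\sigma$ and $\tau$:*

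1. *$\sigma^j\le t$ and $\tau^j\le t$ for all $j\in\mathbb Z$;*
2. *the orbit $\xi\Gamma$ is unbounded above;*
3. *$\xi\Gamma\cap(\xi+\mathbb Z)=\{\xi\}$.*

*Proof.* By Sanov's theorem [13], the Möbius maps $z\mapsto z+2$ and $z\mapsto z/(2z+1)$ freely generate a free subgroup of $\mathrm{PSL}_2(\mathbb Z)$. They preserve the orientation of the real projective line, and their only fixed points are $\infty$ and $0$ respectively.

Identify the projective line with $\mathbb R/\mathbb Z$. Let $\sigma,\tau$ be the lifts of these two maps to $\mathbb R$ that have fixed points. They commute with $t$, and their fixed sets are two different cosets of $\mathbb Z$. This gives (1). Each of them moves all its non-fixed points in the same direction, so after passing to inverses if necessary, both are positive.

Every orbit of $\Gamma$ is unbounded above, since a finite supremum would be a common fixed point of $\sigma$ and $\tau$. Choose $\xi$ lying over a transcendental number. If a word in $\sigma,\tau$ sends $\xi$ into $\xi+\mathbb Z$, then the corresponding element of $\mathrm{PSL}_2(\mathbb Z)$ fixes a transcendental number, so it is the identity. The word is then freely trivial, which proves (3). ∎

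Let $F$ be the free $\ell$-group on $x,y,z$. If a prevariety has a member $G$ that is not normal-valued, then $G$ generates the variety $\ell\mathrm{Grp}$ by Holland's theorem. Hence $F$ embeds in a power of $G$. To finish both assertions of Theorem A, it suffices to show that no prevariety containing $F$ is algebraically coherent.

Put $B=\langle z\rangle$, and let $p\colon F\to B$ fix $z$ and send $x,y$ to $e$. Let $\pi\colon F\to\mathrm{Aut}(\mathbb R)$ send $x,y,z$ to $\sigma,\tau,t$. The $\ell$-groups $\langle\sigma\rangle$, $\langle\tau\rangle$ and $\langle t\rangle$ are cyclic, and the first two are $\langle t\rangle$-invariant by Lemma 5(1). Hence
$$K=\ker p\cap\pi^{-1}\langle\sigma\rangle,\qquad H=\ker p\cap\pi^{-1}\langle\tau\rangle$$
are $B$-invariant. They contain $x$ and $y$ respectively. So for $L=\langle K,H\rangle$ we have $\pi(L)=\langle\sigma,\tau\rangle$, which stabilises the set $\xi\Gamma$.

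By Lemma 5(2), there is $l\in L^+$ with $\xi\pi(l)\ge\xi+1$. Then $\pi(l\wedge z^+)$ sends $\xi$ to $\xi+1$, which is not in $\xi\Gamma$ by Lemma 5(3). Thus $l\wedge z^+\notin L$, and $L^B\ne L$. By Lemma 3, the kernel functor over $B$ is not coherent. This proves Theorem A. ∎

### Two properties that always fail

A category is *locally algebraically cartesian closed* if every $f^*$ has a right adjoint. This is stronger than algebraic coherence [5], and Theorem A cannot be upgraded to it.

**Proposition 6.** *No nontrivial variety of $\ell$-groups is locally algebraically cartesian closed or action accessible.*

*Proof.* Such a variety contains $\ell\mathrm{Ab}$. Consider the group $\mathbb Z^2$ with the second projection and the section $n\mapsto(0,n)$. Let $A_1$ be this point with the lexicographic order in which the second coordinate dominates. Let $A_2$ be this point with the product order.

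In their coproduct over $\mathbb Z$, let $x_1,x_2$ be the images of the positive generators of the two kernels, and let $b$ be the image of $(0,1)$. Then $e\le x_1\le b$ and $x_2\wedge b=e$, so $x_1\wedge x_2=e$. This relation fails in the coproduct $\mathbb Z+\mathbb Z$, as the codiagonal shows. So the kernel functor does not preserve coproducts, and has no right adjoint.

For action accessibility we use Cappelletti's example [4, §6]. The map $(m,n)\mapsto(m,2n)$ is an endomorphism of the split extension $A_1$. A morphism $g$ from $A_1$ to a faithful split extension therefore has $g(0,2)=g(0,1)$, so $g(0,1)=e$. Since $(0,0)\le(1,0)\le(0,1)$, also $g(1,0)=e$. But $g$ is the identity on the kernel, a contradiction. ∎

## 5. Proof of Theorem B

By Lemma 3 we may replace $E$ by $f(E)$. So assume that $E$ is an $\ell$-subgroup of $B$.

### Necessity

Let $V$ be a discrete value in $B$ and write $\nu=\nu_V$. Suppose that $\nu(E\cap V^*)=n\mathbb Z$ with $n\ge0$ and $n\ne1$.

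Let $\Lambda$ be the chain of right cosets of $V^*$. Choose representatives $r_\lambda$ for $\lambda\in\Lambda$, with $r_{V^*}=e$. The map $Vcr_\lambda\mapsto(\lambda,\nu(c))$, for $c\in V^*$, identifies the chain of right cosets of $V$ with $\Lambda\times\mathbb Z$. Here the order is lexicographic, with $\Lambda$ dominant. The action of $B$ becomes
$$(\lambda,x)b=\big(\lambda b,\ x+\nu(r_\lambda b\,r_{\lambda b}^{-1})\big).$$
The comparison of $(\lambda,x)b$ with $(\lambda,x)b'$ does not depend on $x$. So the same formula defines an action $\rho$ of $B$ on $\Omega=\Lambda\times\mathbb R$.

Use the notation of Lemma 5. Let $K\le\mathrm{Aut}(\Omega)$ consist of all maps $(\lambda,x)\mapsto(\lambda,x\sigma^{j(\lambda)})$, where $j\colon\Lambda\to\mathbb Z$ is arbitrary. Define $H$ in the same way from $\tau$, and put $L=\langle K,H\rangle$.

The $\ell$-subgroups $K$ and $H$ are normalised by $\rho(B)$, since $\sigma$ and $\tau$ commute with integer translations. Given $b\in B^+$ and a line $\{\lambda\}\times\mathbb R$, the map $\rho(b)$ fixes the line pointwise, translates it by a positive integer, or moves it to a higher line. So for $u\in K^+\cup H^+$, Lemma 5(1) shows that $u\wedge\rho(b)$ agrees on that line with the identity or with $u$. Hence $K$ and $H$ are $\rho(B)$-invariant.

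Consider the point $\mathrm{Aut}(\Omega)\times B\to B$ with section $b\mapsto(\rho(b),b)$. By Lemma 3 applied to this point, it suffices to show that $L^{\rho(E)}\neq L^{\rho(B)}$.

Identify the line $\{V^*\}\times\mathbb R$ with $\mathbb R$, and put $T=\xi\Gamma+n\mathbb Z$. Then $K$ and $H$ stabilise $T$, and so does $L$. Let $l\in L^+$ and $a\in E^+$. If $a\notin V^*$, then $l\wedge\rho(a)$ agrees with $l$ on this line. If $a\in V^*$, then $\rho(a)$ stabilises $T$. In both cases $l\wedge\rho(a)$ stabilises $T$. Thus $L^{\rho(E)}$ stabilises $T$.

On the other hand, choose a positive $b\in V^*$ with $\nu(b)=1$, and $l\in L^+$ with $\xi l\ge\xi+1$. The element $l\wedge\rho(b)\in L^{\rho(B)}$ sends $\xi\in T$ to $\xi+1$. By Lemma 5(3), $T\cap(\xi+\mathbb Z)=\xi+n\mathbb Z$, so $\xi+1\notin T$. This proves necessity.

### Two lemmas on actions

**Lemma 7.** *Let $M$ be an $\ell$-subgroup of $G$, and let $g\in G$. Suppose that for any two actions of $G$ on chains $\Omega,\Omega'$, and any $\omega\in\Omega$ and $\omega'\in\Omega'$, there is $m\in M$ with $\omega m\ge\omega g$ and $\omega'm\le\omega'g$. Then $g\in M$.*

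*Proof.* The set $\mathcal P$ of primes of $G$ is closed in $\{0,1\}^G$, because any failure of the defining conditions involves only finitely many elements. So $\mathcal P$ is compact. Each set
$$\{R\in\mathcal P:Rx\le Ry\}=\{R\in\mathcal P:(xy^{-1})^+\in R\}$$
is open in $\mathcal P$.

For $P,P'\in\mathcal P$, choose $m_{P,P'}\in M$ with $Pm_{P,P'}\ge Pg$ and $P'm_{P,P'}\le P'g$. For fixed $P$, finitely many of the sets $\{R:Rm_{P,P'}\le Rg\}$ cover $\mathcal P$. The meet $m_P$ of the corresponding elements satisfies $Pm_P\ge Pg$, and $Rm_P\le Rg$ for all $R$.

Finitely many of the sets $\{R:Rm_P\ge Rg\}$ cover $\mathcal P$. The join $m\in M$ of the corresponding elements satisfies $Rm=Rg$ for every prime $R$. So $mg^{-1}$ has no value, and $g=m$. ∎

Suppose $G$ acts on $\Omega$, and $S$ is an $\ell$-subgroup of $G$. The *$S$-block* $[\alpha]_S$ of a point $\alpha$ is the convex hull of the orbit $\alpha S$. The $S$-blocks partition $\Omega$ into convex sets stabilised by $S$, so they form a chain. An $\ell$-subgroup normalising $S$ acts on this chain by $[\alpha]_Sb=[\alpha b]_S$.

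**Lemma 8.** *Let $G$ act on $\Omega$. Let $B,K,H$ be $\ell$-subgroups of $G$ such that $B$ normalises $K$ and $H$. Put $L=\langle K,H\rangle$, let $\Delta$ be an $L$-block, and let $C=\{b\in B:\Delta b=\Delta\}$. Then $B$ has a prime $P\subseteq C$ such that:*

**(a)** *for all $\alpha\in\Delta$ and $b\in P$, there is $u\in K^+\cup H^+$ with $\alpha b\le\alpha u$;*

**(b)** *for all $\alpha\in\Delta$, $b\in B^+\setminus P$ and $u\in K\cup H$, we have $\alpha u<\alpha b$;*

**(c)** *either $P=C$, or $P$ is a discrete value with cover $C$.*

*Proof.* Call the $K$-blocks and the $H$-blocks *cells*. Each point lies in at most two cells. So each cell lies in one or two cells that are maximal under inclusion.

Consider the equivalence relation generated by "lying in a common cell". Its classes are convex and are stabilised by $K$ and $H$, hence by $L$. Also, every cell lies in an $L$-block. So the classes are exactly the $L$-blocks.

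Let $\mathcal M$ be the set of maximal cells in $\Delta$. Its members are convex and none contains another. They are therefore totally ordered by declaring $I<J$ when $I$ has a point below all of $J$, or equivalently when $J$ has a point above all of $I$.

Suppose that $I<J<I'$ in $\mathcal M$ and $\alpha\in I\cap I'$. Then $J$ has points both above and below $\alpha$. So $\alpha$ lies in three cells, which is impossible. Thus distinct members of $\mathcal M$ that intersect are consecutive. By the description of $L$-blocks above, any two members of $\mathcal M$ are linked by a finite sequence of members, each intersecting the next. Hence **$\mathcal M$ is order-isomorphic to an interval of $\mathbb Z$.**

The subgroup $C$ is a point stabiliser for the action of $B$ on the chain of $L$-blocks, so it is a convex $\ell$-subgroup. It permutes $\mathcal M$ by order automorphisms. These are translations, and they are trivial unless the interval is all of $\mathbb Z$. Let $\varphi\colon C\to\mathbb Z$ be the resulting group homomorphism, and put $P=\ker\varphi$.

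Fix $I\in\mathcal M$, say an $S$-block with $S\in\{K,H\}$. For $b\in C$, the block $I(b\vee e)$ is the larger of the $S$-blocks $Ib$ and $I$. So $\varphi$ is an $\ell$-homomorphism. Moreover, $P$ is the stabiliser of $I$ for the action of $B$ on the chain of $S$-blocks. So $P$ is prime.

(a) A maximal cell containing $\alpha$ is stabilised by $P$, and it equals $[\alpha]_K$ or $[\alpha]_H$.

(b) Suppose that $\alpha b\in[\alpha]_S$, where $S\in\{K,H\}$. Then $b\in C$, and $b$ permutes the one or two maximal cells containing $[\alpha]_S$. This forces $\varphi(b)=0$. So if $b\in B^+\setminus P$, the point $\alpha b$ lies above both $[\alpha]_K$ and $[\alpha]_H$.

(c) Suppose $P\ne C$. Then $C/P\cong\mathbb Z$, so no convex $\ell$-subgroup lies strictly between $P$ and $C$. The convex $\ell$-subgroups containing $P$ form a chain, so every one of them other than $P$ contains $C$. Hence $P$ is a value of each element of $C\setminus P$, and $P^*=C$. ∎

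### Sufficiency

Assume that $\nu_V(E\cap V^*)=\mathbb Z$ for every discrete value $V$ in $B$. Let $A$ be a point over $B$, let $K,H$ be $B$-invariant $\ell$-subgroups of its kernel, and put $L=\langle K,H\rangle$. By Lemmas 2 and 3, we must show that $l\wedge b\in L^E$ for all $l\in L^+$ and $b\in B^+$.

Let $A$ act on chains $\Omega$ and $\Omega'$, and take $\omega\in\Omega$ and $\omega'\in\Omega'$. By Lemma 7 it suffices to find $m\in L^E$ with
$$\omega m\ge\min(\omega l,\omega b)\qquad\text{and}\qquad\omega'm\le\omega'b. \tag{2}$$
Put $\Delta=[\omega]_L$ and $\Delta'=[\omega']_L$. Let $P\subseteq C$ and $P'\subseteq C'$ be the corresponding subgroups from Lemma 8.

**Case 1: $b\notin C'$.** Then $\omega'b$ lies above $\Delta'$, so $m=l$ satisfies (2).

**Case 2: $b\in P$.** By Lemma 8(a), choose $u\in K^+\cup H^+$ with $\omega u\ge\omega b$. Then $m=u\wedge b$ lies in $L$ and satisfies (2).

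**Case 3: $b\notin P$ and $P'\not\subseteq P$.** Choose a positive $d_0\in P'\setminus P$ and put $d=d_0\wedge b$. Then $e\le d\le b$ and $d\in P'$. Also $d\notin P$, because $P$ is prime.

The elements lying between $u^{-1}$ and $u$, for some finite product $u$ of elements of $K^+\cup H^+$, form an $\ell$-subgroup containing $K$ and $H$. So $l\le u_1\cdots u_n$ for some $n\geq1$ and $u_i\in K^+\cup H^+$. By Lemma 8(a), choose $v\in K^+\cup H^+$ with $\omega'v\ge\omega'd^n$. Put
$$m=(u_1\wedge d)\cdots(u_n\wedge d)\,(v\wedge d^n)^{-1}(v\wedge d).$$
Every factor lies in $K$ or $H$, so $m\in L$.

By Lemma 8(b), $u_i\wedge d$ acts on $\Delta$ as $u_i$, while $v\wedge d^n$ and $v\wedge d$ both act on $\Delta$ as $v$. Thus $\omega m=\omega u_1\cdots u_n\ge\omega l$.

The product of the first $n$ factors of $m$ is at most $d^n$, and $\omega'(v\wedge d^n)=\omega'd^n$. Therefore
$$\omega'm\le\omega'd^n(v\wedge d^n)^{-1}(v\wedge d)=\omega'(v\wedge d)\le\omega'b .$$

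**Case 4: $b\in C'\setminus P$ and $P'\subseteq P$.** Now $P'\ne C'$, so $P'$ is a discrete value with cover $C'$. By hypothesis there is $a\in E\cap C'$ with $\nu_{P'}(a)=\nu_{P'}(b)$. Replacing $a$ by $a^+$, we may assume $a\ge e$. Put $d=ba^{-1}\in P'$.

The groups $L$ and $P'$ both permute $\Delta\times\Delta'$ diagonally. Given $(\alpha,\alpha')\in\Delta\times\Delta'$ and a positive $c\in P'\subseteq P$, Lemma 8(a) provides $u,u'\in K^+\cup H^+$ with $\alpha u\ge\alpha c$ and $\alpha'u'\ge\alpha'c$. The element $(u\wedge c)\vee(u'\wedge c)\in L$ then agrees with $c$ at both $\alpha$ and $\alpha'$. Since $P'$ is generated as a group by its positive elements, every $P'$-orbit in $\Delta\times\Delta'$ lies in an $L$-orbit.

So there is $w\in L$ with $\omega w=\omega d$ and $\omega'w=\omega'd$. Put
$$m=w\big((w^{-1}l)^+\wedge a\big)=(l\vee w)\wedge wa.$$
The first expression shows that $m\in L^E$. Since $wa$ agrees with $b$ at $\omega$ and $\omega'$, the second shows that (2) holds.

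The four cases are exhaustive, so Theorem B is proved. ∎

## 6. Proof of Theorem C

### The variety

Consider $\mathbb F_2$-vector spaces $A=A_0\oplus A_1\oplus A_2\oplus A_3$ equipped with bilinear *products*
$$\triangleright\colon A_i\times A_j\to A_j\quad\text{for }(i,j)\notin\{(1,0),(2,0)\},\qquad\qquad *\colon A_1\times A_2\to A_3 .$$
Elements of $A_i$ are *homogeneous of degree $i$*. Let $\mathcal W$ be the class of these structures satisfying the following scheme of identities.

> **(R)** Two well-formed monomials in homogeneous variables are equal whenever they take values in the same component and involve the same set of variables.

Regard $A$ as a one-sorted algebra whose operations are addition, the four projections, and the products preceded by the appropriate projections. Then $\mathcal W$ is a variety of $\Omega$-groups in the sense of Higgins [9], so it is semi-abelian [12]. Its normal subobjects are the *ideals*: the graded subspaces that absorb all products on both sides.

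By (R), each $(A_j,+,\triangleright)$ is a Boolean ring, possibly without unit. Its elements are therefore separated by ring homomorphisms to $\mathbb F_2$.

Let $Q\in\mathcal W$ have $Q_i=\mathbb F_2$ for all $i$, with every product equal to the multiplication of $\mathbb F_2$. It has $16$ elements, and each $Q_i$ is a subalgebra. A morphism $A\to Q$ is a family of linear forms on the $A_i$ taking every product to the product in $\mathbb F_2$.

### Failure of coherence

Consider the point $Q\times Q_0\to Q_0$ given by the second projection, with section $s(x)=(x,x)$. For $i=1,2$, the subspace $(Q_i\times0)+s(Q_0)$ is a subalgebra, because there is no product $A_i\times A_0\to A_0$.

These two subobjects generate the whole point. Indeed, the product $*$ yields $Q_3\times0$, and then $(Q_3\times0)\triangleright s(Q_0)=Q_0\times0$. Their kernels $Q_1$ and $Q_2$, however, generate only the proper subalgebra $Q_1\oplus Q_2\oplus Q_3$ of $Q$. So $\mathcal W$ is not algebraically coherent.

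### Normalisers

Let $K$ be a subalgebra of $A\in\mathcal W$. Let $N_i$ be the subspace of those $a\in A_i$ for which every defined product of $a$ with a homogeneous element of $K$, in either order, lies in $K$. Then $N=\bigoplus N_i$ contains every subalgebra in which $K$ is an ideal, including $K$ itself. We show that $N$ is a subalgebra. It is then the largest subalgebra in which $K$ is an ideal, that is, the normaliser of $K$.

Let $a,b\in N$ and $k\in K$ be homogeneous, and let $c$ be a defined product $a\triangleright b$ or $a*b$. If $k\triangleright c$ is defined, then by (R) it equals $a\triangleright(k\triangleright b)$ or $a*(k\triangleright b)$ respectively. So it lies in $K$. There are now two cases.

* If $c$ has nonzero degree, then $k\triangleright c$ is defined, lies in $K$, and has the same degree as $c$. By (R), any product of $c$ and $k$ is unchanged when $c$ is replaced by $k\triangleright c$. So it lies in $K$.
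* If $c$ has degree $0$, then $c=a\triangleright b$ with $a$ and $b$ of degrees in $\{0,3\}$. The only product left to check is $c\triangleright k=a\triangleright(b\triangleright k)$, which lies in $K$.

Hence $c\in N$.

### Action representability

For a nonzero morphism $\chi\colon K\to Q$, put $Q_\chi=Q_0$ if $\chi(K)\subseteq Q_0$, and $Q_\chi=Q$ otherwise.

**Lemma 9.** *Let $K\in\mathcal W$.*

1. *The morphisms $K\to Q$ separate the elements of $K$.*
2. *If $K$ is an ideal of $A\in\mathcal W$, every nonzero morphism $\chi\colon K\to Q$ extends uniquely to a morphism $A\to Q_\chi$.*

*Proof.* Suppose that $K$ is an ideal of $A$, that $k\in K_j$ with $j\ne0$, and that $\psi\colon K_j\to\mathbb F_2$ is a ring homomorphism. For any product $c$ of homogeneous elements $a,b\in A$, (R) gives $c\triangleright k=(a\triangleright k)\triangleright(b\triangleright k)$. Therefore
$$a\mapsto\psi(a\triangleright k)\qquad(a\text{ homogeneous}) \tag{3}$$
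defines a morphism $A\to Q$.

(1) It suffices to find a morphism not vanishing on a given nonzero $k\in K_j$. Choose a ring homomorphism $\psi\colon K_j\to\mathbb F_2$ with $\psi(k)=1$. If $j\ne0$, use (3) with $A=K$.

Now let $j=0$. If $k\triangleright w\ne0$ for some $w\in K_3$, then a morphism not vanishing on $k\triangleright w$ does not vanish on $k$. Otherwise, for all $w\in K_3$ and $x\in K_0$,
$$\psi(w\triangleright x)=\psi\big((w\triangleright x)\triangleright k\big)=\psi\big((k\triangleright w)\triangleright x\big)=0 .$$
So $\psi$, extended by zero in the other degrees, is a morphism.

(2) If $Q_\chi=Q$, choose a homogeneous $k\in K$ of nonzero degree with $\chi(k)=1$. Any extension must be $a\mapsto\chi(a\triangleright k)$. By (3), this formula does define a morphism, and it extends $\chi$.

If $Q_\chi=Q_0$, choose $k\in K_0$ with $\chi(k)=1$. Any extension must vanish in nonzero degrees and equal $a\mapsto\chi(a\triangleright k)$ on $A_0$. This map extends $\chi$ and is a ring homomorphism on $A_0$. It remains to check that it vanishes on $w\triangleright x$ for $w\in A_3$ and $x\in A_0$. Since $k\triangleright w\in K_3$ and $x\triangleright k\in K_0$, (R) gives
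$$\chi\big((w\triangleright x)\triangleright k\big)=\chi\big((k\triangleright w)\triangleright(x\triangleright k)\big)=\chi(k\triangleright w)\,\chi(x\triangleright k)=0 .\qquad∎$$

By part (1), every $K\in\mathcal W$ embeds in $\widehat K=\prod_{\chi\ne0}Q_\chi$. In particular, $Q$ generates $\mathcal W$. Let $N$ be the normaliser of $K$ in $\widehat K$.

Suppose $K$ is an ideal of $A$. By part (2), the embedding of $K$ extends uniquely to a morphism $A\to\widehat K$. Its image contains $K$ as an ideal, so it lies in $N$. Thus there is a unique morphism $\alpha_A\colon A\to N$ that is the identity on $K$.

Put $R=\{(n,n')\in N\times N:n-n'\in K\}$. With the kernel map $k\mapsto(k,0)$, the second projection $\pi_2$ and the diagonal section, $R$ is a split extension with kernel $K$. Let $(A,p,s)$ be any split extension with kernel $K$. Then
$$g=(\alpha_A,\ \alpha_Asp),\qquad f=\alpha_As$$
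define a morphism of split extensions from it to $R$. Conversely, any such morphism $(g,f)$ satisfies $\pi_1g=\alpha_A$, by the uniqueness of $\alpha_A$. It follows that $f=\pi_1gs=\alpha_As$ and $\pi_2g=fp=\alpha_Asp$.

So $R$ is terminal, and $\mathcal W$ is action representable. This proves Theorem C. ∎
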